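# Coloring on Clique-Width: the Base $2^k$ Survives Approximation up to Factor Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis proved that $k$-Coloring can be solved in time $O^*((2^k-2)^{\mathrm{cw}})$ and that the SETH excludes every smaller base. He asked whether approximation algorithms can be faster. We extend the lower bound to approximation and find the ratio at which it ends. For every fixed $\delta>0$, coloring a $k$-colorable graph with $(2-\delta)k$ colors requires base $(1-o(1))2^k$, where the $o(1)$ term is exponentially small in $k$. This holds already for linear clique-width, and it assumes only the weaker form of the SETH, for clauses of unbounded size.

The ratio $2$ is a sharp threshold: we find a $2k$-coloring in time $O^*((2^{k-1}-1)^{\mathrm{cw}})$. We also show that on linear clique-width some loss in the base is unavoidable, since one extra color already permits a base strictly below $2^k-2$.

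## 1 Introduction

Graph coloring is a standard test case for the fine-grained study of width parameters. For every $k\ge3$, Lokshtanov, Marx, and Saurabh [11] showed that the $O^*(k^{\mathrm{tw}})$ algorithm for $k$-Coloring on treewidth is optimal under the Strong Exponential Time Hypothesis (SETH). Lampis [9] showed that the corresponding base for clique-width is $2^k-2$. His theorem has since been extended to graph homomorphisms [6], to vertex deletion [7], and to generalizations of clique-width [3], and its lower bound carries over to equitable colorings [5].

These results concern exact algorithms. Lampis asked whether a constant-factor approximation can run in time $O^*((2^k-2-\epsilon)^{\mathrm{cw}})$, and pointed out that even a small additive error had not been excluded. His reduction gives no information here: the vertices that store the assignment form an independent set, so one additional color neutralizes all of them. Approximate coloring is known to be NP-hard [2, 13], but those reductions do not control the width.

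There is a second reason to return to the theorem. It assumes the SETH for clauses of bounded size, and refutations of that hypothesis were announced in October 2026 (see [8]). The weaker version for arbitrary CNF formulas, which we call the CNF-SETH, remains open.

**Contribution:** Let $\beta(k,\ell)$ be the optimal base, with respect to clique-width, for distinguishing $k$-colorable graphs from graphs that are not $\ell$-colorable. Our main result (Theorem 4) shows that, under the CNF-SETH,
$$\beta(k,\ell)=(1-o(1))\,2^k\qquad\text{whenever } k\le \ell\le 2k-\sqrt k\log^2k .$$
Thus almost doubling the palette leaves the base asymptotically unchanged. The relative loss is exponentially small for every fixed ratio below $2$. For an additive error $s\le k-3$ we obtain the explicit bound
$$\beta(k,k+s)\ge 2^k-5k^5\sqrt{2^s3^k}.$$
For $\ell=k$ the same reduction gives exactly $2^k-2$, so the theorem contains the lower bound of [9]. All these bounds hold for linear clique-width.

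Two algorithms show the limits of such a theorem. First, $\beta(k,2k)\le 2^{k-1}-1$ for every $k\ge 3$ (Theorem 11). This answers the clique-width question of [9] affirmatively, and shows that $2$ is exactly the ratio at which the base stops being asymptotic to $2^k$. Second, one might hope that the exact base $2^k-2$ survives a small additive error. For linear clique-width we disprove this, for every $k\ge3$ and with a single extra color (Theorem 12). For general clique-width we do not settle this last point.

**Techniques.** From [9] we take the idea of storing information in the set of colors used on a label. From [9, 11] we take the idea of repeating the construction until these sets stop changing. Our gadgets rest on the structure of colorings of powers of $K_k$, found by Brakensiek and Guruswami [2].

Two further ingredients make the reduction tolerate extra colors. The first is that each vertex which writes to one label also reads from another, in the spirit of the arc-digraph construction [14, 16]. This forces the stored sets to be pairwise incomparable. That costs almost nothing, and it leaves only a short list of ways to interpret a block of labels. The second is a reformulation of SAT that remains sound when every access to the assignment may return any value from a short list.

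## 2 Definitions and Preliminaries

We write $[n]=\{1,\dots,n\}$, and logarithms are binary unless stated otherwise. The numbers of colors $k$ and $\ell$ are constants, and $O^*$ hides polynomial factors whose degree may depend on them.

A *$w$-expression* builds a graph with $w$ labels by four operations:

- introducing a labeled vertex;
- taking a disjoint union;
- renaming a label;
- joining all vertices of one label to all vertices of another.

It is *linear* if one operand of every union is a single vertex. The *(linear) clique-width* of a graph is the least $w$ for which it has a (linear) $w$-expression. As in [9], an expression is part of the input.

In *$(k,\ell)$-Coloring*, where $3\le k\le\ell$, we must accept $k$-colorable graphs and reject graphs that are not $\ell$-colorable. Let $\beta(k,\ell)$ be the infimum of all $c\ge1$ such that this can be done in time $O^*(c^w)$ on $w$-expressions. Define $\beta_{\rm lin}(k,\ell)$ in the same way for linear expressions. The algorithm of [9] gives
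$$\beta_{\rm lin}(k,\ell)\le\beta(k,\ell)\le 2^k-2 .$$
Our lower bounds also apply to finding an $\ell$-coloring of a $k$-colorable graph, and our algorithms do find one.

The *CNF-SETH* states that for no $\epsilon>0$ can the satisfiability of $n$-variable CNF formulas $\varphi$ be decided in time $(2-\epsilon)^n|\varphi|^{O(1)}$. It is implied by the form of the SETH assumed in [9].

## 3 SETH and Ambiguous Queries

Let $\varphi$ be a CNF formula whose variables are divided into $N\ge2$ *blocks* of $r$ variables each. We write an assignment as $(x_1,\dots,x_N)$ with $x_b\in\{0,1\}^r$. A *verifier* consists of:

- a set of Boolean variables;
- *constraints*, each a non-empty relation on at most three variables;
- *queries*, each an $r$-tuple of distinct variables addressed to one of the blocks;
- a sequence of *bags* of variables, such that each variable appears in consecutive bags and each constraint and query is contained in some bag.

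A *solution* is an assignment to the variables of the verifier that satisfies all constraints. Nothing forces two queries addressed to the same block to agree. The next theorem shows that a limited amount of disagreement is harmless.

**Theorem 1.** *Fix integers $r,\lambda\ge1$. Given $\varphi$, one can construct in polynomial time a verifier with bags of size at most $(2\lambda+1)N+O(\log^2N)$ such that:*

1. *If $(x_1,\dots,x_N)$ satisfies $\varphi$, there is a solution in which every query to block $b$ has value $x_b$.*
2. *If there is a solution in which the queries to each block take at most $2^\lambda$ distinct values, then $\varphi$ is satisfiable.*

*Proof.* Let $g=\lceil\log N\rceil$ and $p=(2\lambda+1)g$. Divide the blocks into $u=\lceil N/g\rceil$ groups of at most $g$ blocks each. Let $\mathcal H$ be the set of $p\times rg$ Toeplitz matrices over $\mathbb F_2$. It has $2^{p+rg-1}=N^{O(1)}$ members. For distinct vectors $z,z'$, a uniformly random $h\in\mathcal H$ has $hz=hz'$ with probability $2^{-p}$ [12].

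For each $h\in\mathcal H$ and $q\in[u]$, create a vector $y_{h,q}$ of $p$ variables. For each triple $(h,C,q)$, where $C$ is a clause of $\varphi$, create a variable $o_{h,C,q}$ and a query on fresh variables to each block of group $q$. Let $z$ be the concatenation of these queries, padded with zeros to length $rg$. We require
$$hz=y_{h,q},\qquad o_{h,C,q}=o_{h,C,q-1}\vee[\,z\text{ makes a literal of }C\text{ true}\,],$$
where $o_{h,C,0}$ stands for $0$. We also require $o_{h,C,u}=1$.

The requirements of one triple are checked by a circuit with $O(g^2)$ gates. We turn it into constraints using one new variable per gate. The bag of $(h,C,q)$ contains the variables of this circuit and all of $y_{h,1},\dots,y_{h,u}$. We order the bags lexicographically. Their size is at most $pu+O(g^2)$, as required.

The first property is immediate. For the second, let $Z_q$ be the set of values of $z$ over all triples with last entry $q$. Then $|Z_q|\le2^{\lambda g}$. Altogether these sets contain fewer than $u2^{2\lambda g}\le2^p$ pairs of distinct vectors, so some $h\in\mathcal H$ is injective on every $Z_q$. For this $h$, the vector $z$ of $(h,C,q)$ is determined by $y_{h,q}$ and does not depend on $C$. These vectors form an assignment to $\varphi$, and the variables $o_{h,C,q}$ certify that it satisfies every clause. ∎

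## 4 SETH-based Lower Bound for Approximate Coloring

Throughout this section, $\ell=k+s$ with $0\le s\le k-3$.

### 4.1 Powers of Cliques and Basic Gadgets

For a finite non-empty set $D$, the graph $K_k^D$ has as vertices all functions $f:D\to[k]$. Two functions are adjacent if they differ at every point. Each $d\in D$ defines a proper $k$-coloring $f\mapsto f(d)$. Conversely, every proper $\ell$-coloring singles out an element of $D$. This is a variant of a result of [2], and we include a short proof of the form that we need.

**Lemma 2.** *For every proper $\ell$-coloring $\psi$ of $K_k^D$ there are $d\in D$ and an injection $\pi:[k]\to[\ell]$ such that, for all $c\in[k]$, every vertex $f$ with $f(d)\ne c$ has a neighbor of color $\pi(c)$.*

*Proof.* Injectivity follows from the other condition. Indeed, if $\pi(c)=\pi(c')$ for $c\ne c'$, then every vertex has a neighbor of this color, which is impossible in a proper coloring.

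We use induction on $|D|$. For $|D|=1$ take $\pi=\psi$. Otherwise fix $d_0\in D$ and write vertices as pairs $(a,h)$, where $a$ is the value at $d_0$ and $h$ is a vertex of $H=K_k^{D\setminus\{d_0\}}$.

Suppose first that for every $h$ some color $\psi'(h)$ occurs at least twice among $\psi(1,h),\dots,\psi(k,h)$. If $h'$ is adjacent to $h$, then every vertex $(a,h')$ has a neighbor of color $\psi'(h)$. This shows that $\psi'$ is a proper coloring of $H$. It also shows that the pair $(d,\pi)$ obtained for $\psi'$ by induction works for $\psi$.

Now suppose that $\psi(1,h_0),\dots,\psi(k,h_0)$ are distinct for some $h_0$. We take $d=d_0$. Fix $c$, and let $Y=[\ell]\setminus\{\psi(a,h_0):a\ne c\}$, so that $|Y|=s+1\le k-2$. Assume that no color of $Y$ can serve as $\pi(c)$. Then for each $\gamma\in Y$ there is a vertex $(a_\gamma,h_\gamma)$ with $a_\gamma\ne c$ that has no neighbor of color $\gamma$. Any $k-1$ vertices of $H$ have a common neighbor, so some $h$ is adjacent to $h_0$ and to all $h_\gamma$. The vertex $(c,h)$ is adjacent to $(a,h_0)$ for all $a\ne c$, so its color is some $\gamma\in Y$. But it is also adjacent to $(a_\gamma,h_\gamma)$, a contradiction. ∎

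We call $(d,\pi)$ a *decoding* of the coloring, and we call the $s$ colors outside $\pi([k])$ *spare*. Let $Z_\pi(c)$ consist of $\pi(c)$ and the spare colors. When $K_k^D$ is part of a larger graph, a *copy* of $f$ is a vertex outside $K_k^D$ that is adjacent to all neighbors of $f$ in $K_k^D$.

The *variable gadget* of a Boolean variable $v$ is a graph $X_v=K_k^{\{0,1\}}$. For $e\in\{0,1\}$, an *$e$-line* of $X_v$ is a set of $k$ vertices $g$ with the same value $g(1-e)$. A colored variable gadget *has value $e$* if some $e$-line receives $k$ distinct colors.

The *relation gadget* of a non-empty relation $D\subseteq\{0,1\}^V$ is a graph $K_k^D$, attached to the variable gadgets as follows. For every $v\in V$, we make each vertex $g$ of $X_v$ a copy of the function $d\mapsto g(d_v)$.

**Lemma 3.** *In a proper $\ell$-coloring, no variable gadget has both values. If $(d,\pi)$ is a decoding of a relation gadget, then every copy of a vertex $f$ has a color in $Z_\pi(f(d))$, and every attached gadget $X_v$ has value $d_v$.*

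*Proof.* A $0$-line and a $1$-line share one vertex, and their other vertices are completely joined to each other. If each line received $k$ distinct colors, we would need $2k-1>\ell$ colors.

By Lemma 2, a copy of $f$ has a neighbor of color $\pi(c)$ for every $c\ne f(d)$. This proves the claim about copies.

Finally, let $e=d_v$. Each $g\in X_v$ has a color in $Z_\pi(g(e))$, so a color that is repeated on an $e$-line is spare. Such a color occurs on no other $e$-line, because every vertex there is adjacent to one of its two occurrences. There are $k$ such lines and only $s<k$ spare colors, so some $e$-line has no repeated color. ∎

### 4.2 Reduction for Clique-width

**Theorem 4.** *Assume the CNF-SETH, and let $k\ge3$.*

1. $\beta_{\rm lin}(k,k)=2^k-2$.
2. *For $0\le s\le k-3$ we have $\beta_{\rm lin}(k,k+s)\ge2^k-5k^5\sqrt{2^s3^k}$.*
3. *For every $\delta>0$ there is $\gamma<2$ such that $\beta_{\rm lin}(k,\ell)\ge2^k-O(\gamma^k)$ whenever $k\le\ell\le(2-\delta)k$.*
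4. *We have $\beta_{\rm lin}(k,\ell)\ge(1-O(1/k))2^k$ whenever $k\le\ell\le2k-\sqrt k\log^2k$.*

We first explain the idea. Each block of $\varphi$ is stored in $M$ labels, and in the intended coloring the $i$-th of them uses a set of colors $T_i$. Consider a vertex that joins label $i$ and is adjacent to label $j$. It can be colored only if $T_i\not\subseteq T_j$, which restricts what we can store. In return, once the sets $S_1,\dots,S_M\subseteq[\ell]$ that an arbitrary coloring uses on these labels stop growing, its color must lie in $S_i\setminus S_j$. Many such vertices together limit the values that can be read from the block.

Formally, a *code* is an injective map $x\mapsto(T_1(x),\dots,T_M(x))$ from $\{0,1\}^r$ to $M$-tuples of subsets of $[k]$. A pair $(i,j)$ is *safe* if $T_i(x)\not\subseteq T_j(x)$ for all $x$. A word $x$ *fits* a tuple $(S_1,\dots,S_M)$ of subsets of $[\ell]$ if there is an injection $\pi:[k]\to[\ell]$ with
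$$(S_i\setminus S_j)\cap Z_\pi(c)\ne\emptyset\quad\text{for all safe }(i,j)\text{ and all }c\in T_i(x)\setminus T_j(x).\tag{1}$$
We speak of an *$(M,r,\lambda)$-code* if at most $2^\lambda$ words fit any one tuple. We give the reduction for an arbitrary fixed code, and construct codes in Section 4.3.

**Construction.** Given an $n$-variable formula $\varphi$, pad its variables to $N=\lceil n/r\rceil$ full blocks and take the verifier of Theorem 1. Assign each constraint and query to a bag that contains it.

For every safe pair $(i,j)$ and every $c\in[k]$, fix a function $f_{ijc}:\{0,1\}^r\to[k]$ such that, for all $x$,

- $f_{ijc}(x)\in T_i(x)\setminus T_j(x)$, and
- $f_{ijc}(x)=c$ whenever $c\in T_i(x)\setminus T_j(x)$.

The graph $G(\varphi)$ is built in $\ell MN+1$ rounds, each on new vertices. In a round we create a variable gadget for each variable of the verifier. We then process the constraints and queries in the order of their bags.

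1. For a constraint, we add its relation gadget.
2. For a query to block $b$, we do the following.
   - (a) We add the relation gadget of the full relation $\{0,1\}^r$ on the variables of the query.
   - (b) For every safe $(i,j)$ and every $c\in[k]$, we add a new copy of the vertex $f_{ijc}$ of this gadget. We call it a *port*, and say that it *writes* $(b,i)$ and *reads* $(b,j)$.
   - (c) We connect each new port that reads $(b,j)$ to all ports that write $(b,j)$ and belong to previously processed queries, in this or an earlier round.

**Lemma 5.** *If $\varphi$ is satisfiable, then $G(\varphi)$ is $k$-colorable.*

*Proof.* Let $(x_1,\dots,x_N)$ satisfy $\varphi$, and use the solution from Theorem 1(1) in every round. In each variable or relation gadget $K_k^D$ the solution specifies an element $d\in D$, and we color $f$ with $f(d)$. We give each port the color of the vertex it copies. Now every copy, including those in variable gadgets, has the color of its original. So only the edges of step 2(c) remain to be checked. A port that writes $(b,j)$ has a color in $T_j(x_b)$, while a port that reads $(b,j)$ has a color outside this set. ∎

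**Lemma 6.** *If $G(\varphi)$ is $\ell$-colorable, then $\varphi$ is satisfiable.*

*Proof.* Fix a proper $\ell$-coloring. Let $S^t_{b,i}$ be the set of colors on the ports that write $(b,i)$ in the first $t$ rounds. These sets grow with $t$, and the sum of their sizes is between $0$ and $\ell MN$. Hence there is a round $t\ge1$ with $S^{t-1}_{b,i}=S^t_{b,i}=:S_{b,i}$ for all $b,i$.

Choose a decoding for each relation gadget of round $t$. By Lemma 3, decodings that share a variable agree on it. Together they therefore give a solution of the verifier.

Consider a query to block $b$, with decoding $(x,\pi)$. Let $(i,j)$ be safe and let $c\in T_i(x)\setminus T_j(x)$. The port that copies $f_{ijc}$ has a color in $Z_\pi(c)$ by Lemma 3. This color lies in $S^t_{b,i}$ by definition, and outside $S^{t-1}_{b,j}$ by step 2(c). Thus $x$ fits $(S_{b,1},\dots,S_{b,M})$. It follows that the queries to block $b$ take at most $2^\lambda$ values, and Theorem 1(2) applies. ∎

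**Lemma 7.** *A linear expression for $G(\varphi)$ with $(M+k^2(2\lambda+1))N+O(\log^2N)$ labels can be constructed in polynomial time.*

*Proof.* Since the code is fixed, each relation gadget has constant size, even with its ports. We use the following labels:

- one memory label for each pair $(b,i)$;
- one label for each of the $k^2$ vertices of $X_v$, for each variable $v$ of the current bag;
- a constant number of work labels;
- one label for finished vertices.

In each round we go through the bags in order. We build $X_v$ when $v$ enters the bag, and rename its vertices as finished when $v$ leaves.

For each constraint or query assigned to the bag, we introduce the vertices of its gadget and its ports one at a time, with distinct work labels. We add the edges among them and to the variable gadgets. We then join each port to the memory label that it reads. Only after all these joins do we rename each port to the memory label that it writes, and rename the other new vertices as finished. The bound follows from the bag size in Theorem 1. ∎

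**Corollary 8.** *If an $(M,r,\lambda)$-code exists and the CNF-SETH holds, then*
$$\log\beta_{\rm lin}(k,\ell)\ge\frac{r}{M+k^2(2\lambda+1)}.$$

*Proof.* By Lemmata 5–7, an algorithm with a smaller base would decide $\varphi$ in time $2^{(1-\epsilon)n+O(\log^2n)}|\varphi|^{O(1)}$ for some $\epsilon>0$. ∎

### 4.3 Codes from Antichains

An *antichain* is a tuple $(T_1,\dots,T_M)$ with $T_i\not\subseteq T_j$ for all $i\ne j$. The point of the next lemma is that its bound on $\lambda$ does not depend on $M$.

**Lemma 9.** *A code whose values are all antichains is an $(M,r,2k^22^s)$-code.*

*Proof.* All pairs $i\ne j$ are safe. Fix $(S_1,\dots,S_M)$ and $\pi$. For a color $c$, partition the indices $i\in[M]$ according to the set $S_i\cap Z_\pi(c)$. This gives at most $2^{s+1}$ parts. If $x$ satisfies (1) and $i,j$ are in the same part, then $c\notin T_i(x)\setminus T_j(x)$. So $\{i:c\in T_i(x)\}$ is a union of parts. These $k$ sets determine $x$, so at most $2^{k2^{s+1}}$ words satisfy (1). There are at most $(2k)^k\le2^{k^2}$ choices of $\pi$, and $k^2+k2^{s+1}\le2k^22^s$. ∎

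We therefore want $M$ to be much larger than $2^s$, but small enough that $M$ random sets almost form an antichain.

**Lemma 10.** *Let $\mathcal W$ be a family of subsets of $[k]$, and let $T,T'$ be independent uniformly random subsets of $[k]$. Suppose that*
$$\Pr[T\notin\mathcal W]\le\tau\quad\text{and}\quad\Pr[T,T'\in\mathcal W\text{ and }T\subseteq T']\le\rho,$$
*where $\rho\ge2^{-k}$. Put $\eta=\tau+\sqrt{2^s\rho}$. Under the CNF-SETH, $\beta_{\rm lin}(k,k+s)\ge(1-5k^5\eta)2^k$.*

*Proof.* We may assume $5k^5\eta<1$, so in particular $\rho<1$. Let $L=\lceil\sqrt{2^s/\rho}\,\rceil$. Then
$$L\le2^k,\qquad L\rho\le2\sqrt{2^s\rho},\qquad \eta L\ge2^s\ge1.$$

Draw $L$ independent uniformly random subsets of $[k]$. Mark a position if its set is outside $\mathcal W$, or if it is contained in a member of $\mathcal W$ drawn at another position. The expected number of marked positions is at most $L(\tau+L\rho)\le2\eta L$. By Markov's inequality, at least half of the $2^{kL}$ sequences have at most $m=\lfloor4\eta L\rfloor$ marked positions.

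From each such sequence delete exactly $m$ positions, including all marked ones. What remains is an antichain of length $M=L-m$. Each antichain arises from at most $\binom Lm2^{km}\le2^{2km}$ sequences. Hence there are at least $2^r$ antichains of length $M$, where
$$r=kL-2km-1\ge kL(1-9\eta).$$

By Lemma 9 we obtain an $(M,r,\lambda)$-code with $k^2(2\lambda+1)\le5k^42^s\le5k^4\eta L$. Corollary 8 gives
$$\log\beta_{\rm lin}(k,k+s)\ge k\,\frac{1-9\eta}{1+5k^4\eta}\ge k-6k^5\eta .$$
The lemma follows from $2^{-y}\ge1-y\ln2$ and $6\ln2<5$. ∎

*Proof of Theorem 4.* For part 1, let $T_1=\emptyset$ and $T_2=[k]$, and let $T_3,\dots,T_M$ range over the non-empty proper subsets of $[k]$. This gives a code with $r=\lfloor(M-2)\log(2^k-2)\rfloor$ in which $(i,1)$ and $(2,i)$ are safe for all $i\ge3$. There are no spare colors, so (1) implies $T_i(x)=\pi^{-1}(S_i)$ for $i\ge3$. We can therefore take $\lambda=k^2$. Letting $M\to\infty$ in Corollary 8 gives the lower bound, and the upper bound is from [9].

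For part 2, apply Lemma 10 to the family of all sets, with $\tau=0$ and $\rho=(3/4)^k$.

For parts 3 and 4 we may assume that $k$ is large, so that $\ell\le2k-3$. Let $\mathcal W$ consist of the sets whose size differs from $k/2$ by at most $d$. Hoeffding's inequality allows $\tau=2e^{-2d^2/k}$. Comparable members of $\mathcal W$ differ in at most $2d$ elements, so we can take $\rho=2^{-k}\sum_{i\le2d}\binom ki$. Then
$$\eta=2e^{-2d^2/k}+\Big(2^{\ell-2k}\sum_{i\le2d}\binom ki\Big)^{1/2}.$$
For part 3, take $d=\xi k$, with a constant $\xi>0$ so small that the sum is at most $2^{\delta k/2}$. Then $\eta$ is exponentially small in $k$. For part 4, take $d=\sqrt{3k\ln k}$. The sum is then $2^{O(\sqrt k\log^{3/2}k)}$, and so $\eta=O(k^{-6})$. ∎

## 5 Algorithms

We now show that Theorem 4 cannot be extended to ratio $2$, and that its first part cannot be extended to $k+1$ colors. Both algorithms are deterministic and need no hypothesis.

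### 5.1 Clique-width Algorithm with $2k$ Colors

We split the vertices into two parts and color each part with its own palette. This is a familiar step in exponential-time approximation [4]. An arbitrary split does not help here, since both parts may meet every label. We therefore keep together all labels that are merged before their last join. Such a group may be large, but it has a common neighbor, so all its labels avoid a common color.

**Theorem 11.** *For every $k\ge3$ there is an algorithm which, given a $w$-expression for $G$, runs in time $O^*((2^{k-1}-1)^w)$ and either finds a proper $2k$-coloring of $G$ or correctly reports that $G$ is not $k$-colorable.*

*Proof.* Remove isolated vertices, and remove joins that involve an empty label. Let $m$ be the number of nodes of the expression, and let $G_t$ be the graph built at node $t$. A *class* at $t$ is a non-empty set consisting of all vertices of $G_t$ with a given label. It is *live* if it is contained in one of the two classes joined at some proper ancestor of $t$.

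For a vertex $v$, consider the highest join in which the class of $v$ takes part, and call this class the *final class* of $v$. Vertices that share a label do so at all ancestors. Hence the final classes partition $V(G)$, and every live class lies inside one of them. Each final class has a common neighbor, so it misses a color in every proper $k$-coloring of $G$.

*Coloring one part.* Let $U$ be a union of final classes. A *signature* at $t$ assigns a non-empty subset of $[k]$ to each live class inside $U$. The signature of a coloring records the colors used on these classes. A signature is *admissible* if, for each final class $F$, some color is missing from all sets assigned inside $F$. Let $\mathcal S_t^U$ be the set of admissible signatures at $t$.

We compute the table of signatures of those proper $k$-colorings of $G_t[U]$ that are admissible at $t$ and at all its descendants. If $G$ is $k$-colorable, the table at the root is non-empty. Conversely, from a non-empty root table we recover a proper $k$-coloring of $G[U]$ by backtracking.

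Introduce, rename, and join nodes take one pass over the table. For a union node we use the counting method of [9, 15], trimmed as in [1]. For $S\in\mathcal S_t^U$, let $\zeta_i(S)$ count the entries of the table of the $i$-th child that are componentwise contained in $S$. Then $\zeta_1(S)\zeta_2(S)$ counts the pairs of entries whose union is contained in $S$. Möbius inversion gives the number of pairs whose union is exactly $S$. Admissibility is preserved when sets are replaced by non-empty subsets, and when a signature is restricted to a child. So both transforms can be computed one class and one color at a time, using admissible signatures only. The total time is $O^*(\max_t|\mathcal S_t^U|)$.

*Choosing the parts.* Put $K=2^{k-1}-1\ge k$. Suppose a final class $F$ contains $g\ge1$ live classes at $t$. Its contribution to the product $|\mathcal S_t^U|$ is $1$ if $F\not\subseteq U$. Otherwise it is $2K$ if $g=1$, and at most $kK^g$ if $g\ge2$. Define
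$$y_F=\begin{cases}(2/3)^g&\text{if }F\not\subseteq U,\\ 4/3&\text{if }F\subseteq U,\ g=1,\\ 3/2&\text{if }F\subseteq U,\ g\ge2,\end{cases}$$
and let $Y_t^U$ be the product of these numbers. With $a=\log_{3/2}k$ we have $(3/2)^a=k\le K$ and $(4/3)^a\ge2$. Thus the contribution of $F$ is at most $K^gy_F^a$ in all three cases, and
$$|\mathcal S_t^U|\le K^w\,(Y_t^U)^a.$$

Put each final class into $U$ independently with probability $1/2$. Then $\mathbb E[y_F]\le1$, so the expectation of $\sum_t(Y_t^U+Y_t^{V(G)\setminus U})$ is at most $2m$. The method of conditional expectations finds, in polynomial time, a set $U$ for which this sum is at most $2m$. All tables for $U$ and for its complement then have size at most $K^w(2m)^a$. We color the two parts with disjoint palettes, and reject if either attempt fails. ∎

### 5.2 Linear Clique-width Algorithm with $k+1$ Colors

**Theorem 12.** *For every $k\ge3$ there are $\epsilon>0$ and an algorithm which, given a linear $w$-expression for $G$, runs in time $O^*((2^k-2-\epsilon)^w)$ and either finds a proper $(k+1)$-coloring of $G$ or correctly reports that $G$ is not $k$-colorable.*

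We will select a set $P$ of vertices that use color $k+1$ in place of color $1$. If a label lies inside $P$ and its future neighbors lie outside $P$, we need not remember whether it uses color $1$. The difficulty is to find one set $P$ that achieves this for many labels, at every moment when the table would otherwise be large.

Number the vertices $1,\dots,n$ in order of introduction. At *time* $t$, group the vertices of $[t]$ that have a neighbor outside $[t]$ according to their set of such neighbors. In this subsection these groups are the *classes*, and $R_t(A)$ denotes the set of neighbors of a class $A$ outside $[t]$. The number $w_t$ of classes is at most $w$. In a proper $k$-coloring, each class uses one of the $B=2^k-2$ non-empty proper subsets of $[k]$.

An *obstruction* at time $t$ is a set of classes of one of the following four kinds. No proper $k$-coloring of $G$ uses the listed color sets on these classes.

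| Kind | Classes | Excluded color sets |
|---|---|---|
| (O1) | $A_1,A_2$ with $R_t(A_1)\cap R_t(A_2)\ne\emptyset$ | $\{1\},\ [k]\setminus\{1\}$ |
| (O2) | $A$ such that $R_t(A)$ contains an edge | $[k]\setminus\{1\}$ |
| (O3) | $A_1,\dots,A_k$ such that some vertex has a neighbor in every $A_c$ | $\{1\},\dots,\{k\}$ |
| (O4) | $A_1,\dots,A_k$ such that some vertex has a neighbor in every $R_t(A_c)$ | $[k]\setminus\{1\},\dots,[k]\setminus\{k\}$ |

For (O2) and (O4), note that if $A$ uses $[k]\setminus\{c\}$, then all of $R_t(A)$ has color $c$. For each $t$ we compute a maximal family $\mathcal O_t$ of pairwise disjoint obstructions.

For a vertex $z$, let $F_z$ be the set of vertices $v<z$ whose largest neighbor is $z$. We consider only those $z$ with $F_z\ne\emptyset$, and put $a_z=\min F_z$ and $J_z=\{a_z,\dots,z\}$. Each class lies inside one set $F_z$. For $a_z\le t<z$, the set $F_z\cap[t]$ is a non-empty union of classes. Hence each time belongs to at most $w+1$ intervals $J_z$.

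Call a class $A\subseteq F_z$ at time $t$ *clean* if no class inside $F_z$ takes part in $\mathcal O_t$. By maximality, there is no obstruction among clean classes. By maximality and (O1), at most one class inside each $F_z$ does not take part in $\mathcal O_t$. So at most $2k|\mathcal O_t|$ classes are not clean, and a clean class equals $F_z\cap[t]$.

We represent a clean class by the *item* $(z,t)$, and write $A_{z,t}=F_z\cap[t]$ and $R_{z,t}=R_t(A_{z,t})$. Both sets lie in $J_z$, and so does $t$. Every vertex of $A_{z,t}$ is adjacent to $z$, and every vertex of $R_{z,t}$ is adjacent to $a_z$.

**Lemma 13.** *In polynomial time one can choose some of the items and a vertex set $P$ with the following properties. Every chosen item has $A_{z,t}\subseteq P$ and $R_{z,t}\cap P=\emptyset$. Moreover, the number $x_t$ of chosen items at time $t$ satisfies*
$$w_t\le\frac{w+1}2+51k\,(|\mathcal O_t|+x_t+\log n).\tag{2}$$

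*Proof.* Two items *conflict* if the set $A$ of one meets the set $R$ of the other. We use three facts.

- Items with the same $z$, equal or not, do not conflict. A vertex of $A_{z,t}\cap R_{z,t'}$ would form an edge with $z$ inside $R_{z,t'}$, giving (O2).
- If $(z,t)$ and $(z',t')$ conflict, then $J_z$ meets $J_{z'}$.
- For fixed $z$ and $t'$, fewer than $2k$ items $(z',t')$ conflict with items of $z$. For each of them, either $a_z$ has a neighbor in $A_{z',t'}$ or $z$ has a neighbor in $R_{z',t'}$. By (O3) and (O4), each alternative holds for fewer than $k$ items.

We choose conflict-free items by combining the Vitali covering argument with multiplicative weights. The set $P$ will be the union of their sets $A$.

Let $\alpha=1/(50k)$. Initially every time $t\in[n]$ has weight $\mu_t=1$, and all items are *open*. We write $\mu(J)$ for the total weight of a set of times $J$. *Choosing* an open item $(z,t)$ halves $\mu_t$. *Discarding* it multiplies $\mu_t$ by $1+\alpha$. In both cases the item ceases to be open.

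Repeatedly take an unprocessed $z$ with maximum $\mu(J_z)$. Let $O\subseteq J_z$ be the set of times of its open items, and process $z$ as follows.

1. If $\mu(O)<\mu(J_z)/4$, discard the open items of $z$, and divide all weights in $J_z$ by $1+\alpha/4$.
2. Otherwise, discard all open items that conflict with an open item of $z$, and then choose the open items of $z$.

The chosen items are conflict-free. We claim that the total weight never increases. This is clear in case 1. In case 2, the times of the discarded items lie in intervals $J_{z'}$ that are unprocessed and meet $J_z$. Their union is covered by $J_z$ and two of these intervals, so it has weight at most $3\mu(J_z)$. Each weight grows by a factor of at most $(1+\alpha)^{2k}\le e^{1/25}<25/24$. The total increase is thus at most $\mu(J_z)/8$. Choosing the items of $z$ then removes weight at least $\mu(O)/2\ge\mu(J_z)/8$.

At the end, let $y_t$ be the number of discarded items at time $t$. Since $\mu_t\le n$, we have
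$$(1+\alpha)^{y_t}\,(1+\alpha/4)^{-(w+1)}\,2^{-x_t}\le n.$$
Using $(1+\alpha/4)^2\le1+\alpha$ and $\log(1+\alpha)\ge\alpha$, we get $y_t\le(w+1)/2+50k(x_t+\log n)$. Together with $w_t\le2k|\mathcal O_t|+x_t+y_t$, this gives (2). ∎

*Proof of Theorem 12.* Apply Lemma 13. Call a coloring with colors from $[k]$ *relaxed* if every monochromatic edge has color $1$ and exactly one end in $P$. Replacing $1$ by $k+1$ on $P$ makes a relaxed coloring proper.

A *state* $S$ at time $t$ assigns a subset of $[k]$ to each class. It is *feasible* if the graph induced by $[t]$ has a relaxed coloring in which each vertex $v$ of each class $A$ satisfies one of two conditions:

- the color of $v$ is in $S(A)$; or
- $v$ has color $1$, lies in $P$, and has no neighbor in $P\setminus[t]$.

Enlarging the sets of a state preserves feasibility.

A *step* from a state $S$ at time $t-1$ picks a color $c$ for vertex $t$ that lies in no set $S(A)$ with $A$ adjacent to $t$. Each class at time $t$ receives the union of the sets of the classes it contains, together with $c$ if it contains $t$. Finally, color $1$ is deleted from the classes chosen at time $t$. By Lemma 13, steps preserve feasibility.

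Let $\mathcal S_t$ consist of the states that assign subsets of $\{2,\dots,k\}$ to the chosen classes, assign non-empty proper subsets of $[k]$ to the other classes, and avoid the excluded pattern of each member of $\mathcal O_t$. We compute tables $\mathcal T_t\subseteq\mathcal S_t$, starting from the empty state at time $0$.

Let $E_t$ be the set of classes at time $t$ that contain a class chosen at time $t-1$. We first list the results of all steps from $\mathcal T_{t-1}$. We then put $S\in\mathcal S_t$ into $\mathcal T_t$ if a listed state is obtained from $S$ by deleting color $1$ either from all classes of $E_t$, or from all of them except the class of $t$. Every table entry is feasible. So if $\mathcal T_n\ne\emptyset$, backtracking gives a relaxed coloring of $G$. Otherwise we reject.

Suppose $G$ has a proper $k$-coloring. Let $S_t^*\in\mathcal S_t$ record the colors it uses on each class, with color $1$ deleted from the chosen classes. We show by induction that $S_t^*\in\mathcal T_t$. Apply to $S_{t-1}^*$ the step that uses the true color of $t$. The result agrees with $S_t^*$ outside $E_t$. A class $A$ chosen at time $t-1$ is the only class inside its set $F_z$, so each class of $E_t$ has the form $A$ or $A\cup\{t\}$. In the first case the step produces the set given by $S_t^*$ with color $1$ deleted. In the second case it produces that set with color $1$ either deleted or kept. Hence $S_t^*\in\mathcal T_t$, and we do not reject.

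The running time is $O^*(\max_t|\mathcal S_t|)$. Each member of $\mathcal O_t$ excludes at least a $B^{-k}$ fraction of the assignments to its classes. A chosen class takes no part in $\mathcal O_t$ and has $2^{k-1}\le\frac23B$ possible sets. Therefore
$$|\mathcal S_t|\le B^{w_t}(1-B^{-k})^{|\mathcal O_t|+x_t}.$$
Define $\sigma\in(0,1)$ by $B^{-51k\sigma}=1-B^{-k}$. By (2),
$$\log_B|\mathcal S_t|\le w_t-\sigma\Big(w_t-\frac{w+1}2-51k\log n\Big)\le(1-\sigma/2)\,w+O(\log n).$$
The theorem follows with $\epsilon=B-B^{1-\sigma/2}$. ∎

## 6 Conclusions – Open Problems

Under the CNF-SETH, approximating $k$-Coloring on clique-width requires base $(1-o(1))2^k$ for every fixed ratio below $2$, while at ratio $2$ the base drops by at least half.

Our bounds for $\ell>k$ are informative only for large $k$, and they do not give $\beta(k,\ell)$ exactly. In particular, is $\beta(k,k+1)<2^k-2$? The covering argument in Lemma 13 uses intervals, and we do not know how to extend it to general expressions. The growth of $\beta(k,2k)$ is also open. Finally, it would be interesting to base Theorem 4 on the still weaker primal pathwidth SETH [10].
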